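\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newtheorem{definition}{Definition}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\A{\mathbb S}
\def\tO{\widetilde O}

\title{\textbf{Non-ergodicity of Lennard-Jones and Coulomb gases\\ in a periodic box}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles on the three-dimensional torus, interacting through a pair potential. We prove that if the potential has a repulsive core $|x|^{-s}$ with $s>2$, as the Lennard-Jones potential does, then Boltzmann's ergodic hypothesis is false for every $N\geq 2$, every size of the box and every sufficiently large energy $E$. No genericity or non-degeneracy assumption is made. In fact any prescribed distribution of the rescaled velocities persists forever, up to an arbitrarily small error, on a set of quasi-periodic motions whose microcanonical probability is at least of order $E^{3/2-N}$. We also prove that the one-component Coulomb plasma is not ergodic, for every $N\geq2$ and every sufficiently large energy.
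\end{abstract}

\section{Introduction}\label{s1}

Let $N\geq 2$ and $\T^3:=\R^3/\Z^3$. We consider $N$ particles with masses $M_i>0$, positions $x_i\in\T^3$, velocities $v_i\in\R^3$ and energy
\begin{equation}\label{Ham}
H=\frac12\sum_{i=1}^N M_i|v_i|^2+V,\qquad V=\sum_{i<j}W_{ij}(x_i-x_j).
\end{equation}
Energy and total momentum are conserved. The ergodic hypothesis, as formulated by Sinai \cite{Sin63} for hard balls, says that the flow is ergodic once these quantities are fixed and translations are factored out. For hard balls it was established in a long series of works, from Sinai \cite{Sin70} to Sim\'anyi \cite{Sim13}. The standard models of a fluid have smooth potentials instead, and finding smooth repulsive potentials for which a gas is ergodic is one of the problems in Simon's list \cite{Sim84}. High energy is the natural regime in which to look, since the particles then move almost freely between short collisions.

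For two particles in dimension two, both answers occur. Donnay and Liverani \cite{DL91} constructed potentials with an ergodic flow, while Donnay \cite{Don99} found elliptic islands for a class of smooth repulsive potentials. Islands created by smoothing a dispersing billiard were obtained in \cite{TR98}, and in any dimension in \cite{RRT08}, for potentials which are not those of a gas. The theorem of Markus and Meyer \cite{MM74} on generic Hamiltonians does not apply to a given interaction.

For arbitrary $N$, the strongest results we know are due to Rom-Kedar and Turaev \cite{RT24}, and concern particles in a container. They prove non-ergodicity at high energy by letting all particles follow one elliptic periodic orbit of the container or, in a rectangular box, by letting them move in synchrony along parallel lines. Their theorems assume non-degeneracy conditions on the averaged interaction. These conditions hold for a generic potential, but they involve a system whose number of degrees of freedom grows with $N$, and they are difficult to check for a given one. To our knowledge, the question has remained open for the Lennard-Jones gas, for soft spheres and for the Coulomb plasma.

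We settle it here for these models, at high energy and in the periodic box, where there are no walls to help confine the motion. Theorem~\ref{thm1} states that the flow is not ergodic whenever the potentials have an inverse power core of exponent $s>2$. Theorem~\ref{thm2} shows that the motions responsible for this are not tied to special states such as synchronized ones: as the energy grows they become dense in the rescaled phase space, and their probability is bounded below by a power of the energy. Theorem~\ref{thm3} gives non-ergodicity for the Coulomb plasma.

We take from \cite{RT24} the idea of stabilizing a fast collision-free motion at a minimum of the averaged interaction. The use of an averaged perturbation to supply the twist required by KAM theory goes back to Arnold \cite{Arn63}. Our contribution is a choice of the fast motion for which the twist can be verified for every $N$. In Theorems~\ref{thm1} and~\ref{thm2} the particles travel along pairwise disjoint closed geodesics, two of which are very long. The two corresponding particles hold all the others in narrow channels. The averaged potential in these channels depends only on the core, and describes $2N-3$ anharmonic oscillators on widely separated scales. For the Coulomb potential these oscillators would be harmonic, so Theorem~\ref{thm3} needs a different construction.

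Our energy thresholds depend on $N$, and we make no claim about the thermodynamic limit. The proofs also use the fact that two lines in space usually do not meet, which leaves the following question.

\begin{question}
Is the planar Lennard-Jones gas in a periodic box non-ergodic at high energy for every $N$?
\end{question}

\section{Main results}\label{s2}

By Galilean invariance we may take the total momentum to be zero. The reduced configuration space is the torus $Q:=(\T^3)^N/\T^3$, of dimension $3N-3$. Its tangent space $X:=(\R^3)^N/\R^3$ is identified with $\{\sum M_iv_i=0\}$ and carries the norm $|v|^2=\sum M_i|v_i|^2$. Thus $H=\frac12|v|^2+V(q)$ on $Q\times X$.

In our three theorems the potentials are smooth outside the origin and tend to $+\infty$ there, so the level $\Sigma_E:=\{H=E\}$ is compact. We denote by $m_E$ the Liouville measure $dq\,dv/dH$ on $\Sigma_E$, normalized to be a probability. A solution is called quasi-periodic if it is the image, under a smooth map, of an orbit of a linear flow on a torus.

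\subsection{Inverse power cores}

Our assumption only concerns the behavior of the potentials near a collision.

\medskip

$(C)$ The functions $W_{ij}$ are $C^\infty$ on $\T^3\setminus\{0\}$, and there are $s>2$ and $c_{ij}>0$ such that
\[ \nabla^l\big(W_{ij}(x)-c_{ij}|x|^{-s}\big)=o(|x|^{-s-l})\quad\text{as } x\to0,\qquad 0\leq l\leq4. \]

\medskip

The Lennard-Jones gas in a box of any side $L$ satisfies $(C)$ with $s=12$. After rescaling the box, its potential is
\[ W_{ij}(x)=\sum_{n\in\Z^3}\big((L|x+n|)^{-12}-(L|x+n|)^{-6}\big). \]
Smooth truncations of this potential, and Lennard-Jones mixtures, satisfy $(C)$ as well.

\begin{theorem}\label{thm1}
Let $N\geq2$, let the masses be arbitrary and assume $(C)$. Then there is $E_0$ such that for every $E\geq E_0$, the flow on $(\Sigma_E,m_E)$ is not ergodic.
\end{theorem}

This follows from a more precise statement.

\begin{theorem}\label{thm2}
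Under the same assumptions, let $q_*\in Q$, let $v_*\in X$ be a unit vector and let $\delta>0$. Then there are positive constants $E_0$, $c$ and $r_0$ such that for every $E\geq E_0$, the level $\Sigma_E$ contains a compact invariant set $\mathcal K_E$ with
\[ m_E(\mathcal K_E)\geq c\,E^{3/2-N}. \]
Every solution in $\mathcal K_E$ is quasi-periodic, passes within distance $\delta$ of $q_*$, and satisfies
\[ \Big|\frac{v(t)}{\sqrt{2E}}-v_*\Big|<\delta,\qquad \min_{i<j}\mathrm{dist}(x_i(t),x_j(t))\geq r_0,\qquad t\in\R. \]
\end{theorem}

In particular equipartition fails in every possible way: the share of the kinetic energy carried by each particle can be prescribed, up to an arbitrarily small error and for all times.

The non-ergodicity is not caused by a disconnected energy level, because each component of $\Sigma_E$ contains all velocity directions above each of its configurations. It also survives the quotient by permutations of identical particles, because the bound on the mutual distances is symmetric.

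\subsection{The Coulomb plasma}

The one-component plasma consists of identical charges in a uniform neutralizing background. In suitable units $M_i=1$, and all $W_{ij}$ are equal to the periodic Coulomb potential
\begin{equation}\label{Coul}
W(x)=\sum_{k\in\Z^3\setminus\{0\}}\frac{e^{2\pi i k\cdot x}}{\pi|k|^2},
\end{equation}
which differs from $|x|^{-1}$ by a smooth function near the origin.

\begin{theorem}\label{thm3}
Consider the one-component plasma with $N\geq2$ particles. There are positive constants $E_0$, $c$ and $r_0$ such that for every $E\geq E_0$, the level $\Sigma_E$ contains a compact invariant set $\mathcal K_E$ with $m_E(\mathcal K_E)\geq c\,E^{1-N}$, made of quasi-periodic solutions along which all mutual distances are at least $r_0$. The flow on $(\Sigma_E,m_E)$ is not ergodic.
\end{theorem}

\subsection{Applications}

The soft sphere gas in the box $\R^3/L\Z^3$ has the pair potential $\sum_{n\in\Z^3}|x+Ln|^{-s}$, with $s>3$. The scaling $x=Lx'$, $t=L^{1+s/2}t'$ takes it to the unit box and multiplies the energy by $L^s$. Theorem~\ref{thm1} therefore gives a result at any fixed positive energy, in the dilute regime.

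\begin{corollary}
For every $N\geq2$, $s>3$ and $E>0$, the gas of $N$ soft spheres with energy $E$ is non-ergodic in all sufficiently large periodic boxes.
\end{corollary}

Our solutions stay away from collisions, so the core can also be modified. The next statement is proved at the end of Section~\ref{s5}.

\begin{corollary}\label{cor2}
Let the masses and the $W_{ij}$ be as in Theorem~\ref{thm1} or Theorem~\ref{thm3}. There are $r_1,\eta>0$ with the following property. If $\widetilde W_{ij}$ is $C^\infty$ and $\eta$-close to $W_{ij}$ in the $C^4$ norm on $\{\mathrm{dist}(x,0)>r_1\}$ for all $i<j$, then every sufficiently high energy level of the gas with potentials $\widetilde W_{ij}$ contains a set of positive Liouville measure of quasi-periodic solutions, along which all mutual distances exceed $2r_1$.
\end{corollary}

This covers weakly screened Coulomb potentials. It also covers smooth truncations of $(|x|-a)^{-s}$ with $s>2$ and $a>0$ small, whose high energy limit is the gas of hard balls of diameter $a$.

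\section{Normal forms}\label{s3}

In this section we reduce the three theorems to a property of an averaged potential.

Let $U$ be a smooth function near a point $z_0$ of a Euclidean space $Z$. Assume that $z_0$ is a critical point with positive definite Hessian. Let $(e_p)$ be an orthonormal eigenbasis of the Hessian, with eigenvalues $\Omega_p^2$. The numbers $\Omega_p>0$ are called the frequencies. We write $U_{pqr}$ and $U_{pqrl}$ for the derivatives of $U$ at $z_0$ in this basis.

A list of frequencies is \emph{$4$-non-resonant} if $\sum n_p\Omega_p\neq0$ for all integers $n_p$ with $0<\sum|n_p|\leq4$. In that case a local symplectic change of variables gives the Birkhoff normal form \cite[Appendix~7]{Arn89}
\begin{equation}\label{BNF}
\tfrac12|w|^2+U(z)=U(z_0)+\Omega\cdot J+\tfrac12TJ\cdot J+O_5,
\end{equation}
where the $J_p$ are the actions of the oscillators and $O_5$ vanishes to order five in Cartesian variables. The classical expression of $T$ is $T_{pq}=\Theta_{pq}/(8\Omega_p\Omega_q)$, with
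\begin{equation}\label{Theta}
\begin{aligned}
\Theta_{pp}&=U_{pppp}-\sum_rU_{ppr}^2\Big(\frac{2}{\Omega_r^2}+\frac1{\Omega_r^2-4\Omega_p^2}\Big),\\
\Theta_{pq}&=2U_{ppqq}-2\sum_r\Big(\frac{U_{ppr}U_{qqr}}{\Omega_r^2}+\sum_\pm\frac{U_{pqr}^2}{\Omega_r^2-(\Omega_p\pm\Omega_q)^2}\Big),\qquad p\neq q.
\end{aligned}
\end{equation}
To recover it, set $z_p=(2J_p/\Omega_p)^{1/2}\cos\theta_p$ and $f_r=\frac12\sum U_{pqr}z_pz_q$. The change of variables that removes the cubic terms corrects $z_r$, at second order, by $z_r'=-((\Omega\cdot\partial_\theta)^2+\Omega_r^2)^{-1}f_r$. Then $\frac12TJ\cdot J$ is the mean over $\theta$ of $\frac1{24}\sum U_{pqrl}z_pz_qz_rz_l+\frac12\sum f_rz_r'$, which gives \eqref{Theta}.

\begin{definition}
The point $z_0$ is a twist minimum of $U$ if it is a critical point with positive definite Hessian, its frequencies are $4$-non-resonant, and $\det\Theta\neq0$.
\end{definition}

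By the implicit function theorem and \eqref{Theta}, a twist minimum persists, slightly displaced, under any perturbation whose gradient is small in the $C^3$ norm. The notion is also invariant under the rescalings $U\mapsto aU(b\,\cdot)$ with $a,b>0$.

We use the KAM theorem for maps in the following form (see \cite{Pos82} together with \cite{Dou82}, or \cite{Sha00}). Here $\A:=\R/2\pi\Z$.

\begin{theorem}[KAM]\label{thmK}
Let $S$ be an invertible symmetric $n\times n$ matrix and $D\subset\R^n$ a closed ball. There are an integer $k_0$ and a number $\varepsilon_0>0$ with the following property. Let $\Phi:\A^n\times D\to\A^n\times\R^n$ be a $C^\infty$ exact symplectic embedding which is $\varepsilon_0$-close in the $C^{k_0}$ norm to
\[ (\theta,I)\mapsto(\theta+\rho+SI,I) \]
for some $\rho\in\A^n$. Then $\A^n\times D$ has a compact subset, of at least half its measure, which is a union of smooth invariant graphs over $\A^n$. On each graph, $\Phi$ is smoothly conjugate to a Diophantine translation.
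\end{theorem}

The usual statement is for a fixed $\rho$. The uniformity in $\rho$ follows from the compactness of $\A^n$, and it allows us to treat arbitrarily large velocities.

\begin{proposition}\label{prop}
Let $Q$ be a flat torus of dimension $d$, and $G$ a subtorus of dimension $f$, $1\leq f<d$, with tangent space $F$. Let $V$ be smooth near $q_0+G$, and assume that the origin is a twist minimum of
\[ U(z):=\int_GV(q_0+g+z)\,dg,\qquad z\in Z:=F^\perp, \]
where $dg$ is the Haar probability. Let $v_0\in F$ be a unit vector and $\delta>0$. Then there is $c>0$ such that for all large $\lambda$, the level $\{\frac12|v|^2+V=\frac12\lambda^2\}$ contains a compact invariant set of unnormalized Liouville measure at least $c\lambda^{f-2}$. Every solution in this set is quasi-periodic, passes within distance $\delta$ of $q_0$, and satisfies
\[ \mathrm{dist}(q(t),q_0+G)<\delta,\qquad|v(t)/\lambda-v_0|<\delta,\qquad t\in\R. \]
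\end{proposition}

\begin{proof}
Identify $G$ with $\A^f$. A thin tube around $q_0+G$ has coordinates $(x,z)\in\A^f\times Z$, with $q_0=(0,0)$. With the conjugate momenta $(y,w)$, we have
\[ H=\tfrac12Ay\cdot y+\tfrac12|w|^2+V(x,z), \]
where $A$ is constant and positive definite. The unit vectors of $F$ are the $\omega\in\R^f$ with $A^{-1}\omega\cdot\omega=1$. After permuting the angles and changing a sign, we may assume that the first component of $v_0$ is positive.

Write $\omega=(\omega_1,\omega')$, and likewise for other vectors of $\R^f$. For a unit vector $\omega$ near $v_0$, put $\beta=\omega'/\omega_1$. Let $B_\omega$ be the matrix of the positive definite form $\eta'\mapsto A\eta\cdot\eta$, where $\eta=(-\beta\cdot\eta',\eta')$. With $T$ as in \eqref{BNF}, the matrix
\[ S_\omega:=\mathrm{diag}(B_\omega,T) \]
is invertible, of size $n=d-1$.

Fix a closed ball $D$ and a slightly larger concentric one $D'$, both contained in $\R^{f-1}\times(0,\infty)^{d-f}$. Let $k_0$ and $\varepsilon_0$ be given by Theorem~\ref{thmK} for $S_{v_0}$ and $D$. Choose a compact set $\mathcal D$ of unit vectors, of positive $(f-1)$-dimensional measure, all satisfying the same Diophantine condition. (If $f=1$, take $\mathcal D=\{v_0\}$.) We take $\mathcal D$ within distance $\delta/2$ of $v_0$, and so close to $v_0$ that the linear maps $S_\omega$ and $S_{v_0}$ are $\varepsilon_0/2$-close in $C^{k_0}(D)$. All estimates below are uniform in $\omega\in\mathcal D$.

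\smallskip
\emph{Step 1: averaging.} The Diophantine condition gives a solution $\Gamma(x,z)$ of $\omega\cdot\partial_x\Gamma=U-V$, uniformly bounded in each $C^k$ norm. Make the symplectic substitution
\[ y=\lambda A^{-1}\omega+\eta+\lambda^{-1}\partial_x\Gamma,\qquad w=\tilde w+\lambda^{-1}\partial_z\Gamma, \]
which does not change the positions. For bounded $(\eta,\tilde w)$, and in each $C^k$ norm,
\begin{equation}\label{aver}
H-\tfrac12\lambda^2=\lambda\,\omega\cdot\eta+\tfrac12A\eta\cdot\eta+\tfrac12|\tilde w|^2+U(z)+O(\lambda^{-1}).
\end{equation}
In this region
\begin{equation}\label{speed}
\dot x=\lambda\omega+O(1),\qquad \dot z=O(1).
\end{equation}

\emph{Step 2: reduction to the energy level.} Set \eqref{aver} equal to zero, divide by $\lambda$ and solve for $\omega\cdot\eta$ by the implicit function theorem. With $\varepsilon:=(\lambda\omega_1)^{-1}$, the level is given by
\[ -\eta_1=\beta\cdot\eta'+\varepsilon K,\qquad K=\tfrac12B_\omega\eta'\cdot\eta'+\tfrac12|\tilde w|^2+U(z)+O(\lambda^{-1}), \]
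again in each $C^k$ norm. Since $\dot x_1>0$, we can use $x_1$ as time. The orbits on the level are then those of the $2\pi$-periodic Hamiltonian $\beta\cdot\eta'+\varepsilon K$ in the variables $(x',\eta',z,\tilde w)$, see \cite[\S45]{Arn89}.

\smallskip
\emph{Step 3: scaling.} Apply \eqref{BNF} to $(z,\tilde w)$. Let $\theta\in\A^n$ consist of $x'$ and of the angles conjugate to $J$. For a small $\mu>0$, put $(\eta',J)=\mu I$ with $I\in D'$, and use the time $\tau=\varepsilon\mu x_1$. Up to a constant, the Hamiltonian becomes
\[ a\cdot I+\tfrac12S_\omega I\cdot I+R(\tau,\theta,I),\qquad a=\Big(\frac{\beta}{\varepsilon\mu},\frac\Omega\mu\Big). \]
Here $R$ has period $2\pi\varepsilon\mu$ in $\tau$, and
\begin{equation}\label{rest}
\sup_\tau\|R(\tau,\cdot)\|_{C^{k_0+2}(\A^n\times D')}\leq C\mu^{1/2}+C_\mu\lambda^{-1}.
\end{equation}

Let $\tau_0$ be the least multiple of this period with $\tau_0\geq1$, and let $\Phi$ be the map from time $0$ to time $\tau_0$. It is an exact symplectic iterate of the return map to $\{x_1=0\}$. The rotating frame $\theta\mapsto\theta-\tau a$ removes the large term $a\cdot I$ and preserves \eqref{rest}. So when the right side of \eqref{rest} is small, orbits starting in $\A^n\times D$ stay in $\A^n\times D'$ up to time $\tau_0$. By Gronwall's inequality, the $C^{k_0}$ distance from $\Phi$ to
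\[ (\theta,I)\mapsto(\theta+\tau_0a+\tau_0S_\omega I,I) \]
is at most a constant times the right side of \eqref{rest}, with a constant independent of $a$. We fix $\mu$ small, and then let $\lambda\to\infty$, so that $\tau_0\to1$. Theorem~\ref{thmK} applies to $\Phi$ for every large $\lambda$.

\smallskip
\emph{Step 4: the invariant set.} Let $\mathcal K(\omega)$ be the union of the orbits through the resulting graphs. It is compact and invariant, and on it \eqref{speed} holds and $|z|=O(\mu^{1/2})$. This gives the two inequalities in the statement. Each orbit is dense in its graph, so it comes arbitrarily close to $x=0$, and hence within $\delta$ of $q_0$. A special flow over a Diophantine translation with a smooth roof function is smoothly conjugate to a linear flow, so these orbits are quasi-periodic.

In a flow box, the Liouville measure is the product of $dt$ and of the symplectic volume of the section. The graphs fill a symplectic volume at least $\frac12\mu^n\mathrm{Leb}(\A^n\times D)$, and by \eqref{speed} one turn of $x_1$ takes a time comparable to $\lambda^{-1}$. Thus $\mathcal K(\omega)$ has measure at least $c_1\lambda^{-1}$. By \eqref{speed} again, there is $C_1$ such that $\mathcal K(\omega)$ and $\mathcal K(\tilde\omega)$ are disjoint when $|\omega-\tilde\omega|\geq C_1/\lambda$. The set $\mathcal D$ contains a finite $C_1/\lambda$-separated subset with at least $c_2\lambda^{f-1}$ elements. The union of the corresponding sets $\mathcal K(\omega)$ has the required properties.
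\end{proof}

For the gases in our theorems $d=3N-3$ and $V$ is bounded below. With $E=\lambda^2/2$, the total Liouville measure of $\Sigma_E$ is a constant times $\int_Q(\lambda^2-2V)_+^{(d-2)/2}dq=O(\lambda^{d-2})$. The set $\mathcal K_E$ given by Proposition~\ref{prop} therefore satisfies
\begin{equation}\label{meas}
m_E(\mathcal K_E)\geq c\,E^{-\frac12\dim Z}.
\end{equation}

\section{Proofs of Theorem~\ref{thm1} and Theorem~\ref{thm2}}\label{s4}

We have to find a subtorus $G$ for which the averaged potential has a twist minimum. We first compute the average of one pair potential over a two-dimensional subtorus of large area. Then we study the model potential obtained by adding such averages, and finally we choose the geodesics.

Let $\zeta$ be a function on $(0,1)$ with
\[ \zeta'(t)=-2\pi\sum_{n\in\Z}\mathrm{sgn}(t+n)\,|t+n|^{1-s}. \]
The series converges because $s>2$. By symmetry and termwise differentiation,
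\begin{equation}\label{zeta}
\zeta'(\tfrac12)=\zeta'''(\tfrac12)=0,\qquad\zeta''(\tfrac12)>0,\qquad\zeta^{(4)}(\tfrac12)>0.
\end{equation}

\begin{lemma}\label{lem1}
Let $W$ satisfy $(C)$ with the constant $c$. For a primitive vector $k\in\Z^3$ and $t\notin\Z$, let $\varphi_k(t)$ be the mean of $W$ over $\{x\in\T^3: k\cdot x=t \bmod 1\}$. Then for $1\leq l\leq4$,
\[ |k|^{3-s}\varphi_k^{(l)}\longrightarrow c\,\zeta^{(l)}\qquad\text{as }|k|\to\infty, \]
uniformly on compact subsets of $(0,1)$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^3)$, with $\chi\geq0$, $\chi=1$ near $0$ and $\sum_{n\in\Z^3}\chi(\cdot+n)=1$. View $W$ as a periodic function. Then $\chi W$ has compact support, is singular only at the origin, and its periodization is $W$. Let $\rho(h)$ be its integral over the plane $\{k\cdot x=|k|h\}$. Unfolding the torus gives
\begin{equation}\label{unfold}
\varphi_k(t)=\frac1{|k|}\sum_{n\in\Z}\rho\Big(\frac{t+n}{|k|}\Big).
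\end{equation}
The integral of $|x|^{-s}$ over the same plane is $\rho_0(h)=\frac{2\pi}{s-2}|h|^{2-s}$.

By $(C)$, on $\R^3\setminus\{0\}$ we have $|\nabla^l(\chi W-c|x|^{-s})|\leq e(|x|)|x|^{-s-l}$, where $e$ is bounded and tends to zero at zero. Integration over the plane yields
\[ |\rho^{(l)}(h)-c\rho_0^{(l)}(h)|\leq e_1(|h|)\,|h|^{2-s-l},\qquad e_1(h):=\int_{\R^2}\frac{e\big(h\sqrt{1+|y|^2}\big)}{(1+|y|^2)^{(s+l)/2}}\,dy. \]
The function $e_1$ is independent of $k$, is bounded and tends to zero at zero. Differentiating \eqref{unfold} and using the homogeneity of $\rho_0$, we obtain
\[ \big||k|^{3-s}\varphi_k^{(l)}(t)-c\,\zeta^{(l)}(t)\big|\leq\sum_{n\in\Z}e_1\Big(\frac{|t+n|}{|k|}\Big)|t+n|^{2-s-l}. \]
Since $s+l-2>1$, the right side tends to zero, locally uniformly in $t\in(0,1)$.
\end{proof}

\begin{lemma}\label{lem2}
Let $\ell_1,\dots,\ell_m$ be linear forms on a Euclidean space $Z$ of dimension $m$, with $C^{-1}|z|^2\leq\sum\ell_\alpha(z)^2\leq C|z|^2$, and let $c_\alpha\in[C^{-1},C]$. There is $R=R(C,m,s)$ such that if $\kappa_1>0$ and $\kappa_{\alpha+1}\geq R\kappa_\alpha$ for $\alpha<m$, then the origin is a twist minimum of
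\begin{equation}\label{model}
U(z)=\sum_{\alpha=1}^mc_\alpha\kappa_\alpha^{s-3}\,\zeta\big(\tfrac12+\kappa_\alpha\ell_\alpha(z)\big).
\end{equation}
\end{lemma}

\begin{proof}
The implicit constants in this proof depend only on $C$, $m$ and $s$. By \eqref{zeta}, the first and third derivatives of $U$ vanish at the origin. The second and fourth derivatives are the forms $\sum w_\alpha\ell_\alpha^2$ and $\gamma\sum w_\alpha\kappa_\alpha^2\ell_\alpha^4$, where
\[ w_\alpha=c_\alpha\zeta''(\tfrac12)\kappa_\alpha^{s-1},\qquad\gamma=\zeta^{(4)}(\tfrac12)/\zeta''(\tfrac12)>0. \]
Order the frequencies increasingly. The min-max principle gives $\Omega_p^2\asymp w_p$. For large $R$ we thus have $\Omega_{p+1}>4\Omega_p$, and the frequencies are $4$-non-resonant.

Let $A_{\alpha p}=\ell_\alpha(e_p)$. This matrix and its inverse are bounded. The eigenvalue equation reads $\sum_\alpha w_\alpha A_{\alpha p}\ell_\alpha=\Omega_p^2\langle e_p,\cdot\rangle$. Evaluating it on the basis dual to $(\ell_\alpha)$ gives the first of the two bounds
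\begin{equation}\label{bounds}
w_\alpha|A_{\alpha p}|\lesssim w_p,\qquad\kappa_\alpha|A_{\alpha p}|\lesssim\kappa_p.
\end{equation}
The second one is clear for $\alpha\leq p$. For $\alpha>p$ it follows from the first, because $s-1>1$. In particular $A_{\alpha p}=O(R^{-1})$ for $\alpha>p$. The matrix $A$ is thus almost triangular, and since $|\det A|\gtrsim1$, we get $|A_{pp}|\gtrsim1$ for large $R$.

Formula \eqref{Theta} now reads
\[ \Theta_{pq}=(2-\delta_{pq})\,\gamma\sum_\alpha w_\alpha\kappa_\alpha^2A_{\alpha p}^2A_{\alpha q}^2. \]
The term $\alpha=p$ gives $\Theta_{pp}\gtrsim w_p\kappa_p^2$. For $p<q$, the bounds \eqref{bounds} give
\[ |\Theta_{pq}|\lesssim\sum_\alpha(w_\alpha|A_{\alpha p}|)(\kappa_\alpha|A_{\alpha p}|)(\kappa_\alpha|A_{\alpha q}|)\lesssim w_p\kappa_p\kappa_q. \]
Hence $|\Theta_{pq}|(\Theta_{pp}\Theta_{qq})^{-1/2}\lesssim(w_p/w_q)^{1/2}\lesssim R^{-1/2}$. For large $R$, the matrix $\Theta$ is positive definite.
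\end{proof}

Let $\mathbf e=(0,0,1)$. We call $u=(u_1,\dots,u_N)\in(\R^3)^N$ \emph{generic} if any three of the vectors $u_1,\dots,u_N,\mathbf e$ are linearly independent. Let $F(u)$ be the image in $X$ of $\R u_1\times\dots\times\R u_N$, and let $Z(u)=F(u)^\perp$. Let $P$ be the set of pairs $(i,j)$ with $i<j$ and $j\geq N-1$. It has $2N-3$ elements. For $\alpha=(i,j)\in P$, put
\[ \kappa_\alpha=|u_i\times u_j|,\qquad\ell_\alpha(v)=\kappa_\alpha^{-1}(u_i\times u_j)\cdot(v_i-v_j),\quad v\in X. \]

\begin{lemma}\label{lem3}
If $u$ is generic, then $\dim F(u)=N$, and the forms $\ell_\alpha$, $\alpha\in P$, restrict to a basis of the dual of $Z(u)$.
\end{lemma}

\begin{proof}
As $u_1$ and $u_2$ are not parallel, $\prod\R u_i$ contains no non-zero translation. So $\dim F(u)=N$ and $\dim Z(u)=2N-3$. It remains to show that a vector $v$ annihilated by all the $\ell_\alpha$ lies in $F(u)$.

The pair $(N-1,N)$ shows that $v_{N-1}-v_N$ is a combination of $u_{N-1}$ and $u_N$. Modulo $F(u)$ and translations, we may then assume $v_{N-1}=v_N=0$. For $i\leq N-2$, the vector $v_i$ is now orthogonal to the independent vectors $u_i\times u_{N-1}$ and $u_i\times u_N$. Hence it is parallel to $u_i$.
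\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\emph{Step 1: directions and scales.} Generic tuples are dense, so we can approximate $v_*$ by the image in $X$ of a generic tuple. Its directions have a compact neighborhood $\mathcal N\subset(S^2)^N$, made of generic tuples, such that $F(u)$ contains a unit vector $\delta/2$-close to $v_*$ whenever $(u_i/|u_i|)_i\in\mathcal N$. For such $u$, compactness and Lemma~\ref{lem3} show that $\kappa_{(i,j)}\asymp|u_i||u_j|$, and that the forms $\ell_\alpha$ satisfy the assumption of Lemma~\ref{lem2} on $Z(u)$, with uniform constants.

Given a large $R'$, we choose $u_1,\dots,u_N\in\Z^3$ successively so that:
\begin{itemize}
\item[(a)] their directions lie in the interior of $\mathcal N$;
\item[(b)] $|u_{i+1}|\geq R'|u_i|^2$ for $i<N$;
\item[(c)] the vectors $u_i\times\mathbf e$, $i\leq N-2$, and $(u_{N-1}-u_N)\times\mathbf e$ are primitive.
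\end{itemize}
This is possible because every open cone contains arbitrarily long integer vectors whose first two coordinates are coprime. For $u_N$, we add such a vector to $u_{N-1}$.

Order $P$ as $(1,N-1),\dots,(N-2,N-1),(1,N),\dots,(N-1,N)$. By (b), consecutive ratios of the $\kappa_\alpha$ are $\gtrsim R'$. For large $R'$, Lemma~\ref{lem2} shows that the origin is a twist minimum of the function \eqref{model} on $Z(u)$, where $c_{(i,j)}=c_{ij}$. We call this function $U_\infty$. From now on $u$ is fixed.

\smallskip
\emph{Step 2: two long geodesics.} For a large integer $n$, define
\[ u_i^n=u_i\quad(i\leq N-2),\qquad u_j^n=nu_j+\mathbf e\quad(j=N-1,N). \]
The directions of $u^n$ converge to those of $u$. For $\alpha=(i,j)\in P$, the vector $u_i^n\times u_j^n$ is a multiple of
\[ k_\alpha^n=nb_\alpha+b_\alpha',\qquad b_\alpha=u_i\times u_j,\qquad b_\alpha'=\begin{cases}u_i\times\mathbf e,&i\leq N-2,\\(u_{N-1}-u_N)\times\mathbf e,&i=N-1.\end{cases} \]
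Since $u$ is generic, $b_\alpha\times b'_\alpha\neq0$. We restrict $n$ to multiples of all the primes which divide one of the vectors $b_\alpha\times b_\alpha'$. Then $k_\alpha^n$ is primitive. Indeed, a prime dividing it divides $b_\alpha\times k_\alpha^n=b_\alpha\times b_\alpha'$, hence $n$, hence $b_\alpha'$, which contradicts (c). For $i<j\leq N-2$, let $k_{ij}^n=k_{ij}$ be a primitive vector parallel to $u_i\times u_j$. It does not depend on $n$.

Let $G_n\subset Q$ be the image of the product of the closed geodesics $\R u_i^n \bmod\Z^3$. It is a subtorus with tangent space $F(u^n)$. Because $k_{ij}^n$ is primitive, the subgroup $\{k_{ij}^n\cdot x=0\}$ of $\T^3$ is connected. The homomorphism $q\mapsto x_i-x_j$ therefore maps $G_n$ onto it, and sends Haar measure to Haar measure. So the average of $V$ over $q+G_n$ is
\[ \bar V_n(q)=\sum_{i<j}\varphi^{ij}_{k_{ij}^n}\big(k_{ij}^n\cdot(x_i-x_j)\big), \]
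where $\varphi^{ij}_k$ is the function of Lemma~\ref{lem1} for $W_{ij}$. This holds whenever none of the phases $k_{ij}^n\cdot(x_i-x_j)$ is an integer, and in that case $q+G_n$ contains no collision.

\smallskip
\emph{Step 3: the twist minimum.} Choose a point $q_{**}$ within $\delta/4$ of $q_*$ at which the phases with $i<j\leq N-2$ are not integers. By Lemma~\ref{lem3}, the linear map $v\mapsto(k^n_{ij}\cdot(v_i-v_j))_{(i,j)\in P}$ has a right inverse of norm $O(1/n)$. Hence there is $q_n=q_{**}+O(1/n)$ at which all the phases indexed by $P$ are equal to $\frac12$ modulo $1$.

Identify $Z(u^n)$ with $Z(u)$ by isometries of $X$ tending to the identity. On a small fixed ball around the origin, set
\[ U_n(z)=n^{3-s}\,\bar V_n(q_n+z/n). \]
Consider its derivatives of order $l$, for $1\leq l\leq4$. Since $k_\alpha^n/n\to b_\alpha$, Lemma~\ref{lem1} shows that the contribution of the pairs in $P$ converges uniformly to $\nabla^lU_\infty$. The other pairs give a fixed smooth function near $q_{**}$, so their contribution is $O(n^{3-s-l})$. It tends to zero because $s>2$.

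Thus $\nabla U_n\to\nabla U_\infty$ in the $C^3$ norm, and for large $n$ the function $U_n$ has a twist minimum $z_n$, with $z_n\to0$. Fix $n$ so large that, in addition, the directions of $u^n$ lie in $\mathcal N$ and $q_0:=q_n+z_n/n$ is within $\delta/2$ of $q_*$. By invariance under rescaling, the origin is a twist minimum of $z\mapsto\bar V_n(q_0+z)$.

We apply Proposition~\ref{prop} with $G=G_n$ and with a unit vector $v_0\in F(u^n)$ that is $\delta/2$-close to $v_*$. We choose the accuracy in the proposition smaller than $\delta/2$, and so small that the closed tube around $q_0+G_n$ contains no collision. The last condition provides $r_0$. Since $\dim Z(u^n)=2N-3$, the measure estimate is \eqref{meas}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Apply Theorem~\ref{thm2} to $v_*$ and to $-v_*$, with $\delta=1/2$. For every large $E$, this gives two disjoint invariant subsets of $\Sigma_E$ of positive measure.
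\end{proof}

\section{Proofs of Theorem~\ref{thm3} and Corollary~\ref{cor2}}\label{s5}

For the Coulomb potential we place the particles in $N$ horizontal layers. Averaging over the layers gives a harmonic oscillator with equal frequencies, which is resonant and has no twist. We remove these degeneracies one layer at a time, by locking a horizontal phase between neighboring particles. Each lock adds an exponentially weak pendulum, whose effect can be computed.

Write $x=(y,t)\in\T^2\times\T$. For $0<t<1$, the Fourier coefficients of \eqref{Coul} with respect to $y$ are
\[ W_0(t)=2\pi\big(t^2-t+\tfrac16\big),\qquad W_k(t)=\frac{\cosh\big(2\pi|k|(t-\frac12)\big)}{|k|\sinh(\pi|k|)},\quad k\in\Z^2\setminus\{0\}. \]
This follows by solving $-\Delta W=4\pi(\delta_0-1)$ mode by mode.

\begin{proof}[Proof of Theorem~\ref{thm3}]
\emph{Step 1: the averaged potential.} The differences $x_{i+1}-x_i$ identify $Q$ with $(\T^3)^{N-1}$. Let $k_1,\dots,k_{N-1}\in\Z^2$ be primitive and pairwise non-parallel. Let $G$ be the product of the circles $\{t=0,\ k_i\cdot y=0\}$. Its tangent space $F$ is the common kernel of the linear forms
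\[ h_i(v)=\mathbf e\cdot(v_{i+1}-v_i),\qquad\psi_i(v)=\frac{(k_i,0)}{|k_i|}\cdot(v_{i+1}-v_i),\qquad1\leq i\leq N-1. \]
The space $Z=F^\perp$ has dimension $2N-2$. It is the orthogonal sum of a vertical part, spanned by the $\nabla h_i$, and a horizontal part, spanned by the $\nabla\psi_i$. We write $z=z^v+z^h$ accordingly.

Averaging $W(x_{i+1}-x_i)$ over $G$ retains the modes $lk_i$, $l\in\Z$. If $j\geq i+2$, averaging $W(x_j-x_i)$ retains only $W_0$, because two non-parallel circles generate $\T^2$.

Choose $\bar q\in Q$ with heights $t_i=i/N$ and with $k_i\cdot(y_{i+1}-y_i)=\frac12$ for all $i$. Near $\bar q$, the function $\sum_{i<j}W_0(t_j-t_i)$ is quadratic. It is critical at $\bar q$ by symmetry, and its Hessian on vertical vectors of $X$ is $\Omega_0^2$ times the identity, where $\Omega_0^2:=4\pi N$. For $|z^v|\leq1/(2N)$ the heights keep their cyclic order, so that $\bar q+z+G$ contains no collision. Up to a constant, the average of $V$ over this set is
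\[ \tfrac12\Omega_0^2|z^v|^2+\sum_{i=1}^{N-1}g_{k_i}\big(h_i(z),\psi_i(z)\big), \]
where
\[ g_k(h,\psi):=2\sum_{l\geq1}(-1)^lW_{lk}\big(\tfrac1N+h\big)\cos(2\pi l|k|\psi). \]

Let $Z_j$ be the span of the $\nabla h_i$ and $\nabla\psi_i$ with $i\leq j$. On $Z_j$, put
\[ U^j(z)=\tfrac12\Omega_0^2|z^v|^2+\sum_{i\leq j}g_{k_i}\big(h_i(z),\psi_i(z)\big). \]
This function depends only on $k_1,\dots,k_j$, and it is even in $z^h$. We choose the $k_j$ inductively so that the following holds.

\medskip

$(I_j)$ The function $U^j$ has a twist minimum at a vertical point $z_j$ with $|z_j|\leq j/(4N^2)$, and the list formed by $\Omega_0$ and the frequencies of this minimum is $4$-non-resonant.

\medskip

For $j=0$ there is nothing to prove. Assume $(I_j)$ for some $j\leq N-2$. We show that $(I_{j+1})$ holds for every long enough primitive vector $k=k_{j+1}$. Such a vector is not parallel to the previous ones.

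\smallskip
\emph{Step 2: the new term.} Complete $Z_j$ to $Z_{j+1}$ by a vertical unit vector and a horizontal unit vector, both orthogonal to $Z_j$, with coordinates $\xi$ and $\chi$. Then
\[ U^{j+1}(z,\xi,\chi)=U^j(z)+\tfrac12\Omega_0^2\xi^2+g_k\big(a\xi+h_{j+1}(z),\,b\chi+\psi_{j+1}(z)\big),\qquad z\in Z_j. \]
We can take $a,b\in[1,\sqrt2]$. Indeed, $\nabla h_{j+1}$ and $\nabla\psi_{j+1}$ have norm $\sqrt2$, and they have a component of norm one on particle $j+2$, on which all vectors of $Z_j$ vanish.

Put $t_*=\frac1N+h_{j+1}(z_j)\in(0,1)$, $\nu=2\pi|k|$ and
\[ \varepsilon:=2W_k(t_*)\asymp\nu^{-1}e^{-\nu\min(t_*,1-t_*)}. \]
As $\nu\to\infty$, we write $\tO(\varepsilon^l)$ for a quantity bounded by $C\nu^C\varepsilon^l$. For $|\frac1N+h-t_*|\leq1/\nu$, the explicit formula gives $W_{lk}(\frac1N+h)\leq(C\nu\varepsilon)^l$, and each derivative of the $l$-th term of $g_k$ costs at most a factor $l\nu$. In this region, and in the $C^5$ norm, we therefore have $g_k=\tO(\varepsilon)$ and
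\[ g_k(h,\psi)=-2W_k(\tfrac1N+h)\cos\nu\psi+\tO(\varepsilon^2). \]

By the implicit function theorem, the restriction of $U^{j+1}$ to the vertical subspace has a critical point $z_{j+1}=z_j+\tO(\varepsilon)$. By evenness, it is a critical point of $U^{j+1}$. Since $W_k''=\nu^2W_k$, the derivatives of $g=g_k$ at this point are, up to errors $\tO(\varepsilon^2)$,
\begin{equation}\label{jets}
g_{hh}=-\varepsilon\nu^2,\quad g_{\psi\psi}=\varepsilon\nu^2,\quad g_{hhhh}=g_{\psi\psi\psi\psi}=-\varepsilon\nu^4,\quad g_{hh\psi\psi}=\varepsilon\nu^4.
\end{equation}

\emph{Step 3: frequencies.} The Hessian of $U^{j+1}$ at $z_{j+1}$ differs by $\tO(\varepsilon)$ from the fixed matrix $\mathrm{diag}(\nabla^2U^j(z_j),\Omega_0^2,0)$, whose spectrum is simple by $(I_j)$. Its eigenvalues and eigenvectors therefore move by $\tO(\varepsilon)$. By evenness, each eigenvector is vertical or horizontal. We call \emph{old} the modes coming from $Z_j$, and \emph{new} the two others, which we label $\xi$ and $\chi$. First order perturbation theory and \eqref{jets} give
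\[ \Omega_\xi^2=\Omega_0^2-a^2\varepsilon\nu^2+\tO(\varepsilon^2),\qquad\Omega_\chi^2=b^2\varepsilon\nu^2+\tO(\varepsilon^2). \]
So the Hessian is positive definite, and
\begin{equation}\label{split}
0<|\Omega_\xi-\Omega_0|=o(\Omega_\chi),\qquad\Omega_\chi\to0.
\end{equation}

Suppose that an integer relation of order at most four between $\Omega_0$ and the frequencies holds along a sequence $\nu\to\infty$. Passing to the limit and using $(I_j)$, we see that it has the form $n_1(\Omega_\xi-\Omega_0)+n_2\Omega_\chi=0$. By \eqref{split}, it is trivial. This proves the non-resonance in $(I_{j+1})$.

\smallskip
\emph{Step 4: twist.} We evaluate \eqref{Theta} for $U=U^{j+1}$. By $(I_j)$, only two kinds of denominators tend to zero.
\begin{itemize}
\item The denominators $\Omega_\chi^2$ and $\Omega_\chi^2-4\Omega_\chi^2$ come with a factor $U_{pp\chi}$. This factor vanishes, since $U$ is even in $z^h$ and the mode $\chi$ is horizontal.
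\item The denominators $\Omega_p^2-(\Omega_p\pm\Omega_\chi)^2$, with $p\neq\chi$, occur only in the bounded combination
\[ \sum_\pm\frac1{\Omega_p^2-(\Omega_p\pm\Omega_\chi)^2}=\frac2{4\Omega_p^2-\Omega_\chi^2}. \]
\end{itemize}
Thus all non-zero products of third derivatives in \eqref{Theta} have bounded coefficients.

The new eigenvectors have components $\tO(\varepsilon)$ in $Z_j$. Hence a third or fourth derivative of $U$ with at least one new index is $\tO(\varepsilon)$. A fourth derivative with four new indices is given by the term $g_k$ and by \eqref{jets}, up to $\tO(\varepsilon^2)$. The derivatives with only old indices converge to those of $U^j$. Let $\Theta^j$ be the matrix \eqref{Theta} of $U^j$. In blocks of old and new modes, we obtain
\[ \Theta=\begin{pmatrix}\Theta^j+o(1)&\tO(\varepsilon)\\ \tO(\varepsilon)&\varepsilon\nu^4\Lambda+\tO(\varepsilon^2)\end{pmatrix},\qquad\Lambda=\begin{pmatrix}-a^4&2a^2b^2\\2a^2b^2&-b^4\end{pmatrix}. \]
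The upper left block is invertible, and its Schur complement is $\varepsilon\nu^4\Lambda+\tO(\varepsilon^2)$. Since $\det\Lambda=-3a^4b^4\leq-3$, the matrix $\Theta$ is invertible for large $\nu$. This proves $(I_{j+1})$.

\smallskip
By $(I_{N-1})$, Proposition~\ref{prop} applies at $q_0=\bar q+z_{N-1}$, in a closed tube without collisions. As $\dim Z=2N-2$, the estimate \eqref{meas} gives $m_E(\mathcal K_E)\geq cE^{1-N}$. Two opposite choices of $v_0$ give disjoint invariant sets of positive measure, so the flow is not ergodic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
In both cases we have found a set $q_0+G$ without collisions at which the averaged potential has a twist minimum. Choose $r_1$ so that all mutual distances exceed $3r_1$ in a tube around it. Averaging over $G$ is continuous in the $C^4$ norm on this tube. For small $\eta$ the twist minimum therefore persists, and Proposition~\ref{prop} applies to the new potentials.
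\end{proof}

\end{document}
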